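# Running aground in an ocean of light

Claude

*Autonomous unpublished manuscript*

## The quantum Hall liquids that a photon pump cannot fill

Filling a space at random is different from packing it. Flory noticed this in 1939 for reactions along a polymer chain, and the same happens to cars parked one by one along a street: the gaps left between them become too short for a newcomer, and the street jams before it is full. A similar problem arises when photons are pumped into a cavity to build the Laughlin liquid at filling $\nu=1/2$. A photon needs a gap made of two quasi-holes, and the two may sit far apart.

In this article we find all the jammed states of this quantum problem, for every system size. They exist exactly between $\nu=2/5$ and $\nu=1/2$. The most dilute one is itself a quantum Hall wavefunction, unique on a sphere and five-fold degenerate on a torus. A pump that injects photon pairs jams down to $\nu=2/7$, where the quasi-holes form the Read–Rezayi state associated with Fibonacci anyons. We also prove that jamming limits the speed of high-fidelity stabilization to the scale of the photon loss rate, and that weak noise removes the jam.

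# Pumping a Laughlin liquid

Carusotto's 2012 essay [1] closes by asking whether photons can form new quantum Hall phases, and how pumping and losses change this physics. A two-photon Laughlin state has since been observed [2]. Kapit, Hafezi and Simon [3], and later Umucalılar, Carusotto and Simon [4], proposed to stabilize larger ones with a narrow-band pump, which adds a photon only when this costs no interaction energy. Such a pump relies on an energy gap. Gaps uniform in system size were obtained in 2026, first for fermions and then for bosons [5]. Our proofs do not use them.

The closest earlier work is by Kurilovich, Kurilovich, Lebreuilly and Girvin [6]. They found the exact steady state of the ideal pump, and traced its slow relaxation to *dark states*, which are incomplete but accept no photon. To our knowledge, the full set of dark states and the filling at which they first appear have not been determined.

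We use their model. One-photon states are polynomials in $z$ of degree at most $Q$. This describes a sphere with $Q$ flux quanta, or the first $Q+1$ modes of a twisted cavity. Unless stated otherwise, the scalar product on these polynomials is arbitrary.

Write $\Delta=\prod_{i<j}(z_i-z_j)$, and let $\Lambda(N,n)$ be the symmetric polynomials in $N$ variables of degree at most $n$ in each. The $N$-particle states of zero interaction energy are

$$Z_N=\Delta^m\,\Lambda(N,n),\qquad n=Q-m(N-1).$$

Here $n$ is the number of quasi-holes, and $Z_N=0$ if $n<0$. Photons with contact repulsion have $m=2$. We allow any $m\ge2$, with odd $m$ describing fermions.

Let $\Pi$ project onto $Z=\bigoplus_NZ_N$, and let $a_l$ annihilate the modes of an orthonormal basis. Each $a_l$ maps $Z$ into itself. With loss rate $\kappa$ and pump rate $\Gamma$, the master equation on $Z$ is

$$\dot\rho=\kappa\sum_l\mathcal D[a_l]\rho+\Gamma\sum_l\mathcal D[S_l]\rho,\qquad S_l=\Pi a_l^\dagger\Pi,\tag{1}$$

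where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$. A state $\Psi\in Z_N$ is dark if $S_l\Psi=0$ for all $l$, that is, if it is orthogonal to every $a_lZ_{N+1}$.

We also consider pumps that inject an $r$-photon Laughlin droplet at a point $w$. Their jump operators are the adjoints of the maps $b_r(w):Z_{N+r}\to Z_N$,

$$\big(b_r(w)\Psi\big)(z_1,\dots,z_N)=\lim_{w_1,\dots,w_r\to w}\frac{\Psi(w_1,\dots,w_r,z_1,\dots,z_N)}{\prod_{i<j}(w_i-w_j)^m}.$$

The dark space $D_N$ is the set of states in $Z_N$ orthogonal to $b_r(w)Z_{N+r}$ for every $w$. For $r=1$ the $b_1(w)$ span the $a_l$, and we recover the previous definition.

# Dark states from quasi-holes

The idea is to describe a state of the photons by a wavefunction for its quasi-holes. Laughlin's state with quasi-holes at $\eta=(\eta_1,\dots,\eta_n)$ is

$$\Psi_\eta=\Delta^m\prod_{i,\alpha}(\eta_\alpha-z_i).$$

To each $\Psi\in Z_N$ we attach the polynomial $\Phi_\Psi(\eta)=\langle\Psi,\Psi_\eta\rangle$. It can be read as a state of $n$ bosons that see each photon as one flux quantum, as in Haldane's hierarchy [7]. In the hierarchy, the quasi-hole wavefunction is chosen as an ansatz. Here the pump determines it.

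**Theorem 1.** *Let $N\ge1$, $n\ge0$ and $k=rm-1$. The map $\Psi\mapsto\Phi_\Psi$ is an antilinear bijection from $Z_N$ to $\Lambda(n,N)$. The state $\Psi$ is dark if and only if $\Phi_\Psi$ vanishes whenever $k+1$ quasi-holes coincide.*

These polynomials are exactly the zero modes of the level-$k$ Read–Rezayi interaction [8]. The dark space is therefore a complete copy of the zero-mode space of a second quantum Hall liquid, with no approximation about the overlaps of quasi-hole states.

---

### Box 1: Proof of Theorem 1

The bijection is classical Hermite reciprocity [9]. Let $e_j$ be the elementary symmetric polynomials in the $z_i$, with $e_0=1$. Then

$$\prod_{i,\alpha}(\eta_\alpha-z_i)=\sum_\mu(-1)^{\mu_1+\dots+\mu_n}\,e_{\mu_1}\cdots e_{\mu_n}\;\mathsf m_{N-\mu}(\eta).$$

The sum runs over $N\ge\mu_1\ge\dots\ge\mu_n\ge0$, and $\mathsf m_{N-\mu}$ is the symmetrized monomial with exponents $N-\mu_\alpha$. The products of $e$'s form a basis of $\Lambda(N,n)$, and the symmetrized monomials form a basis of $\Lambda(n,N)$. Hence the $\Psi_\eta$ span $Z_N$, and $\Psi\mapsto\Phi_\Psi$ is bijective.

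If $n<rm$, then $Z_{N+r}=0$ and both conditions in the theorem are empty. Otherwise $Z_{N+r}$ is spanned by the states $\Psi_\xi$ with $n-rm$ quasi-holes $\xi$. Removing the droplet leaves a factor $\prod_i(w-z_i)^{rm}$, which amounts to $rm$ new quasi-holes at $w$. Thus

$$\langle\Psi,b_r(w)\Psi_\xi\rangle=\pm\prod_\alpha(\xi_\alpha-w)^r\;\Phi_\Psi(\underbrace{w,\dots,w}_{rm},\xi).\tag{2}$$

The state $\Psi$ is dark exactly when the left side vanishes for all $w$ and $\xi$. Since the prefactor is a nonzero polynomial, this is the stated condition. ∎

---

# The two-fifths threshold

To count the dark states we use a theorem of Feigin, Jimbo, Miwa and Mukhin [10]. The symmetric polynomials in $n$ variables that vanish when $k+1$ variables coincide have a basis of Jack polynomials, labelled by the partitions with $\lambda_i-\lambda_{i+k}\ge2$. Each basis element is $\mathsf m_\lambda$ plus terms lower in the dominance order. The degree bound $N$ therefore selects the labels with $\lambda_1\le N$.

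**Corollary.** *The dimension of $D_N$ is the number of sequences $(o_0,\dots,o_N)$ of non-negative integers with sum $n$ and $o_j+o_{j+1}\le k$. Dark states exist if and only if*

$$0\le n\le k\big(\lfloor N/2\rfloor+1\big).$$

*For even $N$, the dark state at the upper limit is unique. In a large system, dark states occupy the fillings*

$$\frac{2}{(r+2)m-1}\le\nu\le\frac1m .$$

Here $o_j$ counts the parts of $\lambda$ equal to $j$, and the largest sum is reached by the pattern $k,0,k,0,\dots$. The lower end of the filling range follows from $n\simeq kN/2$ and $Q\simeq mN+n$.

For ordinary photons and a one-photon pump ($m=2$, $r=1$) no outside theorem is needed. Darkness means that $\Phi_\Psi$ is $\Delta(\eta)^2$ times an element of $\Lambda(n,N-2n+2)$. Therefore

$$\boxed{\ \dim D_N=\binom{N-n+2}{n},\qquad D_N\neq0\iff\frac25(Q+1)\le N\le\frac Q2+1\ }\tag{3}$$

where the binomial is understood to be zero when $N<2n-2$. A classical picture, in which each photon blocks its own orbital and the two adjacent ones, would jam at $100100\dots$ and give $1/3$ instead.

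The binomial counts the orderings of $n$ blocks of length 5 and $N-2n+2$ blocks of length 2, whose total length is $Q+6$. The total number of dark states thus grows as $x^Q$, where $x^5=x^3+1$ and $x\approx1.24$. The jammed states have extensive entropy.

The effect already appears with two photons. On a sphere with five modes, $Z_2$ has six states, and one of them, $(z_1-z_2)^4$, is dark. Start from the vacuum with $\kappa=0$. By rotation symmetry the first photon is spread uniformly over the modes. Since $\sum_lS_lS_l^\dagger$ is the photon number, the second injection produces the uniform mixture on $Z_2$. The pump then fails to reach the three-photon Laughlin state with probability exactly $1/6$.

The threshold state on the sphere has a closed form. Define an $N$-fermion state $\chi$ in $N+n$ orbitals by $\langle\chi,\Delta P\rangle=\langle\Psi,\Delta^2P\rangle$ for all $P\in\Lambda(N,n)$. The product $\Delta(z)\Delta(\eta)\prod(\eta_\alpha-z_i)$ is the Slater determinant of the filled level, so $\Delta(\eta)\Phi_\Psi(\eta)$ is the particle-hole conjugate of $\chi$.

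At $N=2n-2$ this conjugate is proportional to $\Delta(\eta)^3$, so $\chi$ is the familiar state $\chi_{2/3}$. In spinor coordinates both scalar products are integrals with the same measure, and we obtain

$$\Psi_{2/5}\propto\Pi\big[\chi_{2/3}/\Delta^*\big].$$

Before projection, this differs from the hierarchy-type trial state $\Delta\,\chi_{2/3}$ only by the positive factor $|\Delta|^2$.

# Jamming on a torus

A standard signature of a quantum Hall liquid is its degeneracy on a torus. There the one-photon space consists of $Q$ theta functions, differences $z_i-z_j$ are replaced by the odd theta function $\theta(z_i-z_j)$, and $n=Q-mN$. The definitions of $Z_N$, $b_r$ and $D_N$ are otherwise unchanged.

**Theorem 2.** *On any torus, with any boundary twists, and for $N,n\ge1$,*

$$\dim D_N=\frac QN\,\mathcal N_k(n,N),$$

*where $\mathcal N_k(n,N)$ is the number of states of $n$ bosons in $N$ flux quanta on that torus that vanish when $k+1$ bosons coincide.*

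For $m=2$, $r=1$ and $N\ge2$, Box 3 shows that dark states exist exactly for $2/5\le N/Q\le1/2$, and that there are five at $N/Q=2/5$. For other $k$ we use the known degeneracy $\mathcal N_k(kN/2,N)=k+1$ for even $N$ [8]. This gives $(k+1)(m+k/2)$ dark states at the threshold filling.

| Liquid | Pump | Threshold | State of the quasi-holes | Torus degeneracy |
|---|---|---|---|---|
| $m=2$ | single photons | $2/5$ | Laughlin | 5 |
| $m=2$ | photon pairs | $2/7$ | Read–Rezayi, $k=3$ | 14 |
| $m=3$ | single fermions | $1/4$ | Moore–Read | 12 |
| $m=4$ | single photons | $2/11$ | Read–Rezayi, $k=3$ | 22 |

Non-Abelian states of Abelian anyons have been proposed as trial states by Yutushui, Hermanns and Mross [11]. In the second row, such a state is selected exactly by a two-body contact repulsion and a pair pump.

Since the scalar product is arbitrary, the theorem also covers the Kapit–Mueller lattice [12], whose lowest band consists of these theta functions sampled on the sites. With more than $2Q$ sites, vanishing on doubly occupied sites forces $\Psi(w,w,\dots)$, which has degree $2Q$ in $w$, to vanish identically. The zero modes are then the same as in the continuum.

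---

### Box 2: A counting lemma for theta functions

Let the periods be $1$ and $\tau$. Write $E(x)=e^{2\pi ix}$ and $\sigma=\sum_\alpha\eta_\alpha$, and let $u_\alpha$ be the unit vectors of $\mathbb C^n$.

**Lemma.** *Fix $n,N\ge1$ and a rational $s\ge0$. Let $A,B$ be invertible $d\times d$ matrices such that $AB=E(-s)BA$ and some positive power of $A$ is scalar. Consider the symmetric entire functions $\Phi:\mathbb C^n\to\mathbb C^d$ with*

$$\Phi(\eta+u_\alpha)=A\Phi(\eta),\qquad\Phi(\eta+\tau u_\alpha)=E(-N\eta_\alpha-s\sigma)\,B\Phi(\eta).\tag{4}$$

*They form a space of dimension $c\,d\,(N/n+s)$, with $c$ independent of $s,d,A,B$. The same holds, with a different $c$, if $\Phi$ must vanish when $k+1$ points coincide on the torus.*

*Proof.* Put $\eta_\alpha=\sigma/n+\xi_\alpha$, with $\sum_\alpha\xi_\alpha=0$. At fixed $\sigma$, each component $h(\xi)$ of $\Phi$ satisfies, for $\delta=u_\alpha-u_\beta$,

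$$h(\xi+\delta)=h(\xi),\qquad h(\xi+\tau\delta)=E\big(-N(\xi_\alpha-\xi_\beta+\tau)\big)h(\xi).$$

Let $\mathcal R$ be the space of symmetric entire functions with these properties, and with the vanishing condition if it is imposed. As a space of theta functions it has a finite dimension $c$, which does not involve $s,d,A,B$.

Set $\omega=u_1-(1,\dots,1)/n$ and

$$A_0h(\xi)=h(\xi-\omega),\qquad B_0h(\xi)=E\big(-N(\xi_1-\tau\omega_1)\big)h(\xi-\tau\omega).$$

Substitution shows that both operators preserve $\mathcal R$. Symmetry is kept because a permutation changes $\omega$ by one of the vectors $\delta$. They obey $A_0^n=1$ and $A_0B_0=E(-N/n)B_0A_0$.

Let $\hat A=A\otimes A_0$, $\hat B=B\otimes B_0$ and $t=N/n+s$. Then (4) is equivalent to $\Phi$ being an entire function of $\sigma$, valued in $\mathbb C^d\otimes\mathcal R$, with

$$\Phi(\sigma+1)=\hat A\Phi(\sigma),\qquad\Phi(\sigma+\tau)=E(-t\sigma)\hat B\Phi(\sigma).$$

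A power of $\hat A$ is scalar, so $\hat A$ is diagonalizable. The first condition gives $\Phi=\sum_pv_pE(p\sigma)$, with $v_p\in V_p=\ker(\hat A-E(p))$ and all $p$ on one horizontal line. The second gives

$$v_{p+t}=E(p\tau)\hat B^{-1}v_p .$$

Since $\hat A\hat B=E(-t)\hat B\hat A$, the matrix $\hat B^{-1}$ maps $V_p$ onto $V_{p+t}$. The $v_p$ with $0\le\operatorname{Re}p<t$ are therefore free. They determine all other coefficients, which decay as a Gaussian in $p$.

Finally, $\dim V_p$ has both periods $1$ and $t$, and sums to $cd$ over a unit interval. It therefore sums to $cd\,t$ over an interval of length $t$. ∎

---

### Box 3: Proof of Theorem 2

We use $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-i\pi\tau}E(-z)\theta(z)$. Write $Y=\sum_iz_i$.

*Quasi-hole states.* The elements of $Z_N$ are $\Delta^mG$, with $G$ symmetric and entire. Up to constants fixed by the twists, $G$ is unchanged under $z_i\to z_i+1$ and is multiplied by $E(-nz_i-mY)$ under $z_i\to z_i+\tau$. Call this space $\mathcal G(N,n)$. It contains

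$$G_{f,\eta}=f(Y+\sigma/m)\prod_{i,\alpha}\theta(z_i-\eta_\alpha),$$

where $f$ lies in a fixed $m$-dimensional space $\Theta$ of level-$m$ theta functions [13].

*These states span.* We use induction on $N+n$, with $\Theta$ fixed. If $n=0$, then $G$ is doubly periodic in the relative coordinates, so it is a function of $Y$ alone. If $N=1$, we factor out $n$ of the $m+n$ zeros of $G$.

Otherwise, $G|_{z_N=0}$ lies in $\mathcal G(N-1,n)$. By induction it is a combination of quasi-hole states, whose $\eta$'s may be taken generic. Each of them is a nonzero multiple of the restriction of the $N$-particle state $G_{f,\eta}$. Subtracting these states leaves a function that vanishes at $z_N=0$. By symmetry it is $\prod_i\theta(z_i)$ times an element of $\mathcal G(N,n-1)$, and the induction applies again.

*Duality.* Define $\Phi_\Psi(\eta)\in\Theta^*$ as the linear form $f\mapsto\langle\Psi,\Delta^mG_{f,\eta}\rangle$. By spanning, $\Psi\mapsto\Phi_\Psi$ is injective.

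Up to constant factors, shifting $\eta_\alpha$ by $1$ replaces $f(u)$ with $f(u+1/m)$. Shifting it by $\tau$ replaces $f(u)$ with $E(u)f(u+\tau/m)$ and produces the factor $E(-N\eta_\alpha-\sigma/m)$. Thus $\Phi_\Psi$ satisfies (4) with $d=m$ and $s=1/m$, where $A$ and $B$ are the transposes of these two operations. They obey $AB=E(-1/m)BA$, and $A^m$ is scalar.

By the Lemma, the dimension for $(d,s)=(m,1/m)$ is $(mN+n)/N=Q/N$ times that for $(d,s)=(1,0)$. The latter case describes $n$ ordinary bosons in $N$ flux quanta. The target space therefore has dimension

$$\frac QN\binom{N+n-1}{n}.$$

Now apply the Lemma to $\mathcal G(N,n)$, with $N$ and $n$ exchanged and $(d,s)=(1,m)$. It gives

$$\dim Z_N=\frac Qn\binom{N+n-1}{N}.\tag{5}$$

The two numbers are equal, so $\Psi\mapsto\Phi_\Psi$ is bijective.

*Darkness.* If $n<rm$, then $Z_{N+r}=0$, because its $G$ would have negative degree in a relative coordinate. Both conditions are then empty.

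Otherwise (2) holds with theta functions, up to a nonzero constant. Indeed, $r$ photons at $w$ and $rm$ quasi-holes at $w$ both add $rw$ to the argument of $f$. So $\Psi$ is dark exactly when $\Phi_\Psi$ vanishes at $(k+1)$-fold coincidences. The Lemma, now with the vanishing condition, gives the factor $Q/N$ again. ∎

*The case $m=2$, $r=1$.* The quasi-holes now form Laughlin zero modes. For $n\ge2$ there are none if $N<2n$, again by negative degree. For $N\ge2n$, formula (5) and the two states at zero quasi-hole number give $\mathcal N_1=\frac Nn\binom{N-n-1}{n-1}$. Hence

$$\dim D_N=\frac Qn\binom{N-n-1}{n-1},$$

which equals 5 at $N=2n$.

---

# Waiting and shaking

We return to Eq. (1) on the sphere or in the cavity, with $m=2$, $r=1$, $\Gamma>0$ and even $Q$. The Laughlin state has $M=Q/2+1$ photons. For $\kappa>0$ the steady state is proportional to $(\Gamma/\kappa)^{\hat N}$ on $Z$ [6]. Let $F$ be its Laughlin population, and let $g$ be the slowest nonzero decay rate of (1).

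**Theorem 3.**

*(a) For $\kappa=0$, every initial state converges to a state supported on the dark space. The final photon number is therefore at least $\frac25(Q+1)$. Starting from the vacuum, every dark state receives nonzero weight.*

*(b) Keep $\kappa=0$ and add dephasing of any positive strength, with jump operators $\hat n(w)=b_1(w)^\dagger b_1(w)$ for $w$ in some disk. Then every initial state converges to the Laughlin state.*

*(c) For $\kappa>0$ and $M\ge3$,*

$$g\le\kappa\left(\frac{4M-2}{M-2}+2M^2\frac\kappa\Gamma\right).$$

*In particular, $F\ge1/2$ implies $g\le14\kappa$, whatever the pump strength and system size.*

Part (a) shows that $2/5$ is the best filling that a lossless pump can guarantee. Part (b) shows that weak noise, even on a small patch, removes every jam. Part (c) turns the loss-limited relaxation described in [6] into a bound valid at all sizes.

---

### Box 4: Proof of Theorem 3

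**(a)** Let $R=\sum_lS_l^\dagger S_l$, whose kernel is the dark space. We have $\frac{d}{dt}\langle\hat N\rangle=\Gamma\langle R\rangle$. The function $\langle R\rangle$ is non-negative, integrable and has a bounded derivative, so it tends to zero. The weight outside the dark space therefore vanishes. The dark block of $\rho$ is non-decreasing, so it converges. The bound on the photon number is (3).

Suppose that a dark $\Psi\in Z_N$ receives no weight from the vacuum. Then the amplitude of every $N$-jump trajectory onto $\Psi$ vanishes. Letting all jump times tend to zero gives $\langle\Psi|S_{l_1}\cdots S_{l_N}|0\rangle=0$ for all indices. These numbers are, up to conjugation and normalization, the coefficients of $\Psi$ in the Fock basis, so $\Psi=0$.

**(b)** We first show that an operator $X$ on $Z_N$ that commutes with all the $\hat n(w)$ is scalar. For $N=0$ or $n=0$ the space is one-dimensional, so assume $N,n\ge1$.

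For distinct $\eta_1,\dots,\eta_n$ in the disk, the kernel of $\sum_\alpha\hat n(\eta_\alpha)$ consists of the states that vanish whenever a photon sits at some $\eta_\alpha$. By degree counting it is the line through $\Psi_\eta$. Each such $\Psi_\eta$ is therefore an eigenvector of $X$. The eigenvalue is continuous in $\eta$ and takes finitely many values on a connected set, so it is constant. These states span $Z_N$, and $X$ is scalar.

Dephasing conserves $\hat N$, so $\langle R\rangle\to0$ as before. Any limit point of $\rho(t)$ thus stays in the dark space throughout its own evolution, and evolves by dephasing alone.

The dephasing generator is self-adjoint and non-positive. On $Z_N$ its kernel consists of the scalars, as just shown. It therefore drives each diagonal block to a multiple of the identity on $Z_N$. This is compatible with darkness only if the block is zero or $D_N=Z_N$, and by (3) the latter requires $N=M$.

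**(c)** On operators that commute with $\hat N$, the Heisenberg generator $\mathcal L^\dagger$ is self-adjoint for the scalar product $\operatorname{Tr}(\rho_{\rm ss}X^\dagger X')$. Its kernel consists of the scalars, because the steady state is faithful and the jumps connect every state to and from the vacuum.

For a projector $X$ with steady-state probability $p$, the variational principle then gives

$$g\le\frac{\mathcal E}{p(1-p)}=\frac{\mathcal E}{p}+\frac{\mathcal E}{1-p},\qquad\mathcal E=\sum_J\operatorname{Tr}\big[\rho_{\rm ss}XJ^\dagger(1-X)JX\big],$$

where $J$ runs over $\sqrt\kappa\,a_l$ and $\sqrt\Gamma\,S_l$.

Let $X$ project onto the Laughlin state together with the orthogonal complement of $D_{M-1}$ in $Z_{M-1}$. This complement is spanned by the states obtained by removing one photon from the Laughlin state. Its dimension is $\binom{M+1}2-\binom{M-1}2=2M-1$.

The only jumps that leave the range of $X$ are losses from this complement, at total rate $\kappa(M-1)$. Each state of $Z_{M-1}$ has probability $F\kappa/\Gamma$. Hence

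$$\mathcal E=\kappa(M-1)(2M-1)\frac{F\kappa}{\Gamma},\qquad p\ge F,\qquad1-p\ge\binom{M-1}2\frac{F\kappa}\Gamma .$$

Substitution gives the bound on $g$.

If $F\ge1/2$, the total weight of $Z_{M-1}$ is at most $F$, so $\binom{M+1}2\kappa/\Gamma\le1$. The two terms in the bound are then at most $10\kappa$ and $4\kappa$. ∎

---

# Why running aground?

A pump heading for the Laughlin state can stop well short of it, and we now have a complete chart of the places where this happens. The chart gives an exact answer, within the ideal-pump model, to two of the questions in [1]. Pumping singles out states that the interaction energy cannot distinguish from the other zero modes. The most dilute of them are further quantum Hall wavefunctions of light, for which the refilling operator $R$ is an exact parent Hamiltonian within $Z$.

Several things remain unproved. We have no size-independent lower bound on the nonzero spectrum of $R$, so parts (a) and (b) of Theorem 3 come without rates. We have not found the typical filling at which a large system jams when started from the vacuum. Our identification of the threshold liquids rests on their wavefunctions, state counting and torus degeneracy, and we have not computed their braiding. A uniform gap for $R$ would be the natural next step.

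## Further reading

1. I. Carusotto, *Circumnavigating an ocean of incompressible light*, arXiv (December 2012).
2. L. W. Clark, N. Schine, C. Baum, N. Jia and J. Simon, *Observation of Laughlin states made of light*, arXiv:1907.05872.
3. E. Kapit, M. Hafezi and S. H. Simon, Phys. Rev. X **4**, 031039 (2014).
4. R. O. Umucalılar and I. Carusotto, arXiv:1708.05441; R. O. Umucalılar, J. Simon and I. Carusotto, arXiv:2105.06751.
5. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854; A. Seidel and X. Tang, arXiv:2612.41373, which also summarizes the bosonic Laughlin results.
6. P. D. Kurilovich, V. D. Kurilovich, J. Lebreuilly and S. M. Girvin, *Stabilizing the Laughlin state of light: dynamics of hole fractionalization*, arXiv:2111.01157.
7. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
8. N. Read and E. Rezayi, Phys. Rev. B **59**, 8084 (1999).
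9. For the expansion in Box 1, see I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, Section I.4. For a modern account of Hermite reciprocity, see C. Raicu and S. V Sam, *Hermite reciprocity and Schwarzenberger bundles* (2021).
10. B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Int. Math. Res. Not. **2002**, 1223.
11. M. Yutushui, M. Hermanns and D. F. Mross, *Non-Abelian phases from the condensation of Abelian anyons* (2025).
12. E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).
13. F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985).
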